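# Escape from Metastability via Mobile Droplets: Exact Activation Energies of the One-Dimensional p-Spin Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature Glauber dynamics of the Ising chain with uniform $p$-spin interactions is analysed rigorously. Its equilibration time grows like $\exp(2zJ/T)$, and $z$ is determined for every $p\ge3$ except $6$ and $7$, where it is bracketed. Diffusion of domain walls would give $z=p$. This holds only for $p\le4$, and for $p\ge9$ one has $z=p-(\lfloor p/2\rfloor+\lfloor p/6\rfloor)/2$. For $p\ge5$ the square-root growth law fails as well: after a quench, domains grow at least linearly in time, up to powers of $T$. Both effects are caused by mobile clusters of walls.

PACS numbers: 75.10.Hk, 75.40.Gb, 64.60.My

A spin system can be glassy without disorder if one spin flip changes several interaction terms at once. Isolated defects are then trapped, and relaxation needs thermal activation. Plaquette models are the best known examples [1], but their time scales are hard to establish. For the square plaquette model the activation energy is known in boxes of a particular temperature-dependent size [2]. For the infinite triangular model a super-Arrhenius lower bound was proved recently, together with a much larger upper bound [3].

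The simplest system of this kind is the chain with $p$-spin interactions. Kisker, Rieger and Schreckenberg [4] showed that for $p=3$ it has exponentially many metastable states. From a domain wall picture and simulations they concluded that a quenched chain stays frozen for a time $\exp(2J/T)$ and then ages by $t^{1/2}$ domain growth. They did not determine the time at which aging ends, and they left $p\ge4$ open. The statics has since been solved for all $p$ [5], and general results ensure exponential relaxation at every $T>0$ [6]. To our knowledge the activation energy of this relaxation has been established only in Glauber's case $p=2$ [7].

In this note we determine it by matching upper and lower bounds, and we prove a bound on domain growth from an arbitrary initial state. It turns out that $p=3$ is not representative. For $p\ge5$ the chain escapes from metastability by emitting mobile clusters of walls, which is much faster than moving the walls one by one.

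The Hamiltonian is
$$H=-J\sum_x S_{x-p+1}\cdots S_x=-J\sum_x(1-2\eta_x),\qquad S_x=\pm1,\quad p\ge3. \tag{1}$$
A site with $\eta_x=1$ carries a *wall*, and $x \bmod p$ is its *colour*. We put
$$\lambda=2J/T,\quad c=e^{-\lambda},\quad m=\lfloor p/2\rfloor,\quad n=\lceil p/2\rceil,\quad k^*=\max(k,p-k).$$
Throughout, $c$ is sufficiently small, and $K$ denotes positive constants that depend only on $p$.

Flipping $S_x$ reverses all $\eta$ in the window $W_x=\{x,\dots,x+p-1\}$. We use Glauber dynamics in continuous time, that is, random update in place of the sequential update of [4]. If $W_x$ contains $k$ walls, the flip rate is
$$w_x=\frac{c^{p-k}}{c^k+c^{p-k}},\qquad \tfrac12c^{k^*-k}\le w_x\le c^{k^*-k}. \tag{2}$$

Let $\langle\cdot\rangle$ be the equilibrium average of the infinite chain, and $\|f\|^2=\langle f^2\rangle$. The variables $\eta_x,\eta_{x+1},\dots$ are independent of each other and of the spins to the left of $x$, and each equals $1$ with probability $q=c/(1+c)$. Any $p-1$ consecutive spins are uniformly distributed, and the correlation length is of order $1/c$ [5].

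With $\nabla_xf$ the change of $f$ under a flip of $S_x$, the equilibration time is the inverse spectral gap
$$\tau_{\rm eq}=\sup_f\frac{{\rm Var}f}{D(f)},\qquad D(f)=\sum_xD_x,\qquad D_x=\tfrac12\langle w_x(\nabla_xf)^2\rangle, \tag{3}$$
where $f$ depends on finitely many spins. This time governs the end of aging: local observables converge to equilibrium, uniformly in the initial state, at any exponential rate below $1/\tau_{\rm eq}$ [6].

An isolated wall hops at a rate of order $c^{p-2}$. The usual argument [8], in which a wall has to diffuse over one correlation length, therefore predicts $\tau_{\rm eq}\sim c^{-p}$. Our main result is
$$K^{-1}c^{-z}\le\tau_{\rm eq}\le Kc^{-z},\qquad
z=\begin{cases}p,&p=3,4,\\ 6,&p=8,\\ p-\tfrac12\big(\lfloor p/2\rfloor+\lfloor p/6\rfloor\big),&p=5\text{ or }p\ge9.\end{cases} \tag{4}$$
For $p=9$ the upper bound carries an extra factor $\lambda$, which does not affect the activation energy $2zJ$. For $p=6,7$ our bounds do not meet, and we obtain only the intervals in the table.

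| $p$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $z$ | 3 | 4 | 4 | [4, 5] | [5, 16/3] | 6 | 13/2 | 7 | 8 | 8 | 9 | 19/2 |

The same scale is the freezing time of a typical spin in the fully aged chain. For $p=3$, $p=5$ and $p\ge10$, the equilibrium autocorrelation $C(t)=\langle S_0(t)S_0(0)\rangle$ obeys
$$1-K\Big(c+\sqrt{t/\tau_{\rm eq}}\Big)\le C(t)\le e^{-t/\tau_{\rm eq}}. \tag{5}$$

For the quench we take a ring of $L\ge1/c$ spins, with $L$ a multiple of $p$, and any initial distribution. The mean density of walls then satisfies
$$\rho(t)\le K\lambda\left[c+\Big(\frac{\lambda}{c^{p-2}t}\Big)^{\alpha}\right],\qquad
\alpha=\begin{cases}1/2,&p=3,4,\\ 1,&p\ge5.\end{cases} \tag{6}$$
Up to powers of $\lambda$, the domain size $1/\rho$ thus grows at least like $(c^{p-2}t)^\alpha$ until it reaches the correlation length. The rest of this note proves (4)–(6).

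First we describe the mobile objects. Let $\oplus$ denote the symmetric difference of sets. For a set $A$ of colours, the *droplet* $A(x)$ consists of the sites of $W_x$ whose colour lies in $A$. Then
$$A(x+1)=\begin{cases}A(x)\oplus W_x\oplus W_{x+1}&\text{if the colour of }x\text{ is in }A,\\ A(x)&\text{otherwise.}\end{cases} \tag{7}$$
Hence a droplet, superposed by $\oplus$ on any background of walls, can be moved through that background without altering it. We call its motion straight from one site to another a *trip*. A trip flips each spin on the way at most twice, and a flip at $v$ exchanges $A(v)$ with its complement in $W_v$. The droplet therefore never has more than $|A|^*$ sites.

We begin with the lower bounds, which follow from trial functions in (3). By (2), the equilibrium frequency of flips at a given site with $k$ walls in its window is at most $Kc^{k^*}\le Kc^n$.

Let $c\le\epsilon\le1$, let $I=\{0,p,2p,\dots\}$ have $\lceil\epsilon/c\rceil$ elements, and let $M$ be the mean of the spins in $I$. If there is no wall in $[0,p|I|]$, then $M=S_0$. Thus
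$$\|M-S_0\|^2\le K\epsilon,\qquad D(M)\le Kc^n/|I|\le Kc^{n+1}/\epsilon. \tag{8}$$

For $p\ge9$ we improve $M$ by a cutoff, adapting a trial function used for the Fredrickson–Andersen model [9]. Put $h=\lfloor m/3\rfloor$, $d=m-h$ and $\ell=\epsilon c^{-d/2}$. Then
$$h\le d/2\le h+1,\qquad z=n+d/2,\qquad |I|\le2\ell.$$
Call $x$ *active* if $W_x$ contains more than $h$ walls, and let $X$ be the distance from the origin to the nearest active site. Let $F$ vanish for $X\le p|I|$, equal $1$ for $X\ge p|I|+\ell$, and be linear in between. The product $MF$ depends on at most $K\ell$ spins, and $F<1$ has probability at most $K\ell c^{h+1}\le K\epsilon$.

In a flip at $x$ with $h<k<p-h$, the site $x$ is active both before and after. So $X$ changes by less than $p$, and if $x\in I$ then $F=0$ on both sides. Such a flip changes $MF$ by at most $p/\ell$. All other flips have $k^*\ge p-h=n+d$ and change $MF$ by at most $2$. Therefore
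$$\|MF-S_0\|^2\le K\epsilon,\qquad D(MF)\le K\big(c^n/\ell+c^{n+d}\ell\big)\le Kc^z/\epsilon. \tag{9}$$

Taking $\epsilon$ to be a small constant in (8) and (9) proves the lower bounds on $\tau_{\rm eq}$ for $p\ne4,8$. The spectral theorem also gives, for any $f$,
$$1-C(t)\le2\|f-S_0\|^2+2tD(f).$$
The choice $\epsilon=\max(c,\sqrt{tc^z})$ for $tc^z\le1$ shows that the lower bound in (5) follows once (4) is proved; for larger $t$ it is trivial. The upper bound in (5) follows from (3).

For $p=4,8$ we use the parity of the number of walls. The variable $\Theta_x=S_xS_{x-2}\cdots S_{x-p+2}$ satisfies $\Theta_{x-1}\Theta_x=1-2\eta_x$. Let $f$ be the majority sign of $\Theta_{x-p},\Theta_x,\Theta_{x+p}$, averaged over $1\le x\le\lceil1/c\rceil$. This is the fair sign $\Theta_{-p}$ times a function of the walls to its right. It equals $\pm1$ when $(-p,p+\lceil1/c\rceil]$ has no walls, so ${\rm Var}f\ge1/K$.

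Suppose that $W_v$ contains exactly $m$ walls and that there is no other wall within distance $3p$ of $v$. Since $m$ is even, $\Theta$ differs from its surrounding value only inside $W_v$, both before and after the flip at $v$. No majority is then affected. All other flips at $v$ have frequency at most $Kc^{m+1}$ and change $f$ by at most $Kc$. Summing over the $K/c$ relevant sites gives $D(f)\le Kc^{m+2}$, as required.

Next we turn to the upper bound in (4). We show that the chain relaxes quickly if a droplet is supplied, then estimate the cost of supplying it, and finally combine the two estimates.

For a finite set $B$, let $f_B$ be $f$ evaluated after reversing $\eta$ on $B$, with the spins to the left of $B$ kept fixed. Then $(f_B)_{B'}=f_{B\oplus B'}$ and $f_{W_x}-f=\nabla_xf$. Write $\langle\cdot\rangle_x$ for the average conditioned on the spins strictly to the left of $x$, and put $\omega_B=\prod_{y\in B}c^{1-2\eta_y}$. Independence of the walls gives
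$$\langle g_B\rangle_x=\langle\omega_Bg\rangle_x\ \ (x\le\min B),\qquad\langle\omega_B\rangle=1,\qquad\langle\omega_B\omega_{B'}\rangle\le c^{-|B\cap B'|}. \tag{10}$$

Let $B\subset W_x$, and suppose that reversing $B$ changes the number of walls in $W_x$ from $k$ to $k'$. Then $\omega_B=c^{k'-k}$. Also $k\le k'+|B|$ and $p-k\le k'+p-|B|$, so $k^*\le k'+|B|^*$. By (2) and (10),
$$\omega_B\le2c^{-|B|^*}w_x,\qquad\|(\nabla_xf)_B\|^2\le4c^{-|B|^*}D_x. \tag{11}$$

The operators $\Delta_xg=\langle g\rangle_{x+1}-\langle g\rangle_x$ are mutually orthogonal projections. Strings of $p-1$ spins form a finite ergodic Markov chain along the lattice, so ${\rm Var}f=\sum_x\|\Delta_xf\|^2$.

The first estimate is the following. For any set $A$ of $n$ colours and any $a\in A$,
$$\sum_{x\text{ of colour }a}\|\Delta_xf_{A(x)}\|^2\le Kc^{-m-2}D(f). \tag{12}$$
To prove it, let $x$ have colour $a$ and let $y=x+jp$ with $j\ge1$. Put $\pi_{xy}=c^{1-\eta_y}(1-c)^{j-1}$ if no wall of colour $a$ lies strictly between $x$ and $y$, and $\pi_{xy}=0$ otherwise. Then $\sum_y\pi_{xy}=1$, and the equilibrium weight multiplied by $\pi_{xy}$ is invariant under reversing $\eta_y$. It follows that $\Delta_xg=(\eta_x-q)\beta$, with
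$$\beta=\langle g\mid\eta_x=1\rangle_x-\langle g\mid\eta_x=0\rangle_x=\Big\langle\sum_y\pi_{xy}(g_{\{x,y\}}-g)\,\Big|\,\eta_x=0\Big\rangle_x.$$
Jensen's inequality yields
$$\|\Delta_xg\|^2\le c\sum_y\big\langle(1-\eta_x)\,\pi_{xy}\,(g_{\{x,y\}}-g)^2\big\rangle. \tag{13}$$

Take $g=f_{A(x)}$ and $A'=A\setminus\{a\}$. The change in (13) is accomplished by two trips,
$$A(x)=\{x\}\oplus A'(x)\ \to\ \{x\}\oplus A'(y)=\{x,y\}\oplus A(y)\ \to\ \{x,y\}\oplus A(x).$$
With $G_v=(\nabla_vf)_{A(v)}^2+(\nabla_vf)_{A'(v)}^2$, the Schwarz inequality gives
$$(g_{\{x,y\}}-g)^2\le K(y-x)\sum_{v=x}^y\big[(G_v)_{\{x\}}+(G_v)_{\{x,y\}}\big].$$
Insert this into (13) and undo the reversals. The one at $x$ costs a factor $1/c$, and the one at $y$ costs nothing. The left side of (12) is therefore at most
$$K\sum_v\Big\langle G_v\sum_{x\le v\le y}(y-x)\,\eta_x\pi_{xy}\Big\rangle.$$
Here $x$ must be either $v$ or the last wall of colour $a$ before $v$, and $\sum_y(y-x)\pi_{xy}\le K/c$. Since $n^*\le(n-1)^*=m+1$, (11) gives $\langle G_v\rangle\le8c^{-m-1}D_v$. This proves (12).

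Now we supply the droplet. Choose any integers $h\ge0$ and $d\ge1$ with $h+d=m$, a power of two $R\le1/c$, and an integer
$$\ell\ge\delta^{-2}\max\big(c^{-h},\,3^dc^{-d}R^{1-d}\big),\qquad\delta=1/(8p). \tag{14}$$
In particular $\ell\ge R$. Divide the chain into blocks $\Lambda_b=[o_b,o_{b+1})$ with $o_b=2p\ell b$, and put $P_b=\sum_{x\in\Lambda_b}\Delta_x$. Below, $\mathsf E$ averages over auxiliary random choices that are independent of the spins, and a prime marks an independent copy. We need two observations.

The first is that a sufficiently random set of extra walls is hardly noticed. Let $B\subset\Lambda_b$ be random, with $\mathsf Ec^{-|B\cap B'|}\le1+\delta^2$. By (10), $\omega=\mathsf E\omega_B$ has mean $1$ and variance at most $\delta^2$. It depends only on the walls in $\Lambda_b$, so
$$\|\langle\mathsf Eg_B-g\rangle_{o_b}\|=\|\langle(\omega-1)P_bg\rangle_{o_b}\|\le\delta\|P_bg\|. \tag{15}$$
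This plays the role of the constrained Poincaré inequalities of [10].

The second measures a random path by its overlap with an independent copy, as in [11]. Let $B_0,\dots,B_{\rm end}$ be a random path with $B_{i+1}=B_i\oplus W_{x_i}$, all sets lying in $\Lambda_b$. Define
$$\psi_x=\mathsf E\sum_{i:\,x_i=x}\omega_{B_i},\qquad\mathcal R=\sum_x\langle\psi_x^2/w_x\rangle.$$
Both $\psi_x$ and the rates occurring here are independent of the spins to the left of $\Lambda_b$. Telescoping, (10) and the Schwarz inequality therefore give
$$\|\langle\mathsf E(f_{B_{\rm end}}-f_{B_0})\rangle_{o_b}\|^2=\Big\|\sum_x\langle\psi_x\nabla_xf\rangle_{o_b}\Big\|^2\le2\mathcal R\sum_{x\in\Lambda_b}D_x. \tag{16}$$
Since $\mathcal R^{1/2}$ is a norm of $\psi$, it is at most the sum of its values for the separate pieces of the path. To estimate these, we factorize the average over $W_x$ and its complement and use (10) and (11):
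$$\langle\omega_B\omega_{B'}/w_x\rangle\le2c^{-|B\cap W_x|^*-|(B\cap B')\setminus W_x|}. \tag{17}$$

Our path turns a cluster of $h$ walls into the droplet $A$ and $d$ scattered walls. Split the $m$ colours outside $A$ into a set $A_0$ of $h$ colours and single colours $a_1,\dots,a_d$. Choose $s$ uniformly among the first $\ell$ multiples of $p$ in $\Lambda_b$.

(i) Start from $B_0=A_0(s)$ and flip at $s$. This produces $A(s)$ and $d$ further walls $y_i\in W_s$ of colours $a_i$.

(ii) For $r=2,4,\dots,R$ in turn, relocate $y_1,\dots,y_d$ one after another. The droplet $A$ makes a trip to $y_i$. Then the droplet $A\cup\{a_i\}$ makes a trip to an independent, uniformly chosen site of colour $a_i$ in $[s,s+pr)$, and leaves the wall $y_i$ there.

(iii) The droplet $A$ makes a trip to $o_b$. Thus $B_{\rm end}=A(o_b)\oplus Y$, where $Y=\{y_1,\dots,y_d\}$.

Every flip at a site $x$ connects a set $A(x)\cup\{y_1,\dots,y_d\}$ with its image under $\oplus W_x$. For two copies of the same trip, the bound (17) is consequently $2c^{-n-\kappa}$, where $\kappa$ counts the indices $i$ with $y_i\in W_x$ or $y_i=y_i'$.

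Consider a trip at scale $r$. Both copies can flip at $x$ only if $x-s$ and $x-s'$ lie in $[0,pr)$. The probabilities of this event, summed over $x$, total at most $pr^2/\ell$. At most one wall is being carried, and it contributes a factor $1/c$ to $c^{-\kappa}$.

Given $s$ and the second copy, the other walls are independent, and each is uniform on at least $r/2$ sites. At most two of these sites count towards $\kappa$. Each such wall therefore contributes on average at most $1+4/(cr)\le5/(cr)$. The trip thus has
$$\mathcal R_{\rm trip}\le Kc^{-n-d}\,r^{3-d}/\ell.$$
The flip (i) obeys the same bound with $r=1$.

In (iii), any $j\ge1$ of the walls $y_i$ occupy prescribed sites with probability at most $\ell^{-1}R^{1-j}$, as one sees by summing over $s$. Using $cR\le1$ and (14), we find for every $x$
$$\mathsf Ec^{-|Y\cap Y'|}\le\mathsf Ec^{-\kappa}\le1+\sum_{j=1}^d\binom dj\frac{(2/c)^j}{\ell R^{j-1}}\le1+\delta^2. \tag{18}$$
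Hence this trip has $\mathcal R_{\rm trip}\le Kc^{-n}\ell$. For the whole path we obtain $\mathcal R\le K\sigma$, where
$$\sigma=c^{-n}\ell+\frac{c^{-n-d}}{\ell}\Big(\sum_{r=1,2,4,\dots,R}r^{(3-d)/2}\Big)^2. \tag{19}$$

The initial set satisfies $\mathsf Ec^{-|B_0\cap B_0'|}\le1+c^{-h}/\ell\le1+\delta^2$. So (15) applies to $f$ with the set $B_0$, and by (18) it applies to $f_{A(o_b)}$ with the set $Y$. Since $\|P_{b-1}g\|\le\|\langle g\rangle_{o_b}\|$, combining these with (16) gives
$$\|P_{b-1}(f-f_{A(o_b)})\|\le\Big(K\sigma\sum_{x\in\Lambda_b}D_x\Big)^{1/2}+\delta\|P_bf\|+\delta\|P_bf_{A(o_b)}\|. \tag{20}$$

It remains to show that one droplet can serve a whole block. Let $u_v=f_{A(v+1)}-f_{A(v)}$. By (7) and (11), $\|u_v\|^2\le8c^{-n}(D_v+D_{v+1})$. For either choice $o=o_b$ or $o=o_{b+1}$, orthogonality of the $\Delta_x$ gives
$$\sum_b\sum_{x\in\Lambda_b}\|\Delta_x(f_{A(x)}-f_{A(o)})\|^2\le2p\ell\sum_b\sum_{x,v\in\Lambda_b}\|\Delta_xu_v\|^2\le2p\ell\sum_v\|u_v\|^2\le K\sigma D(f). \tag{21}$$

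Put $V^2={\rm Var}f$ and $U_A^2=\sum_x\|\Delta_x(f-f_{A(x)})\|^2$. The latter is finite, because only finitely many different functions $f_{A(x)}$ occur. Taking the Euclidean norm of (20) over $b$, and using (21) on both sides, we get
$$U_A\le K\sqrt{\sigma D(f)}+\delta V+\delta(V+U_A).$$
Hence $U_A\le K\sqrt{\sigma D(f)}+4\delta V$.

Now split the sum $V^2=\sum_x\|\Delta_xf\|^2$ by colour, and for each colour $a$ choose some $A\ni a$. By (12) and the triangle inequality,
$$V\le K\sqrt{(c^{-m-2}+\sigma)D(f)}+4p\delta V.$$
Since $4p\delta=1/2$, we conclude that
$$\tau_{\rm eq}\le K\big(c^{-m-2}+\sigma\big). \tag{22}$$

The following choices satisfy (14), with $R$ rounded down to a power of two and $\ell$ multiplied by a large constant.

| $p$ | $d$ | $R$ | $\ell$ | order of $\sigma$ |
|---|---|---|---|---|
| 3, 4, 5 | 1 | $1$ | $c^{-1}$ | $c^{-n-1}$ |
| 6, 7 | 2 | $c^{-2/3}$ | $c^{-4/3}$ | $c^{-n-4/3}$ |
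| 8, 9 | 3 | $c^{-1}$ | $\lambda c^{-3/2}$ | $\lambda c^{-n-3/2}$ |
| $\ge10$ | $m-\lfloor m/3\rfloor$ | $c^{-1}$ | $c^{-d/2}$ | $c^{-n-d/2}$ |

In the last row $d\ge4$, so the sum in (19) is bounded, and (14) holds because $h\le d/2$. Inserting these values into (22) gives all the stated upper bounds. This completes the proof of (4) and (5).

Finally we prove the growth law (6), by combining a path argument [12] with the decrease of the free energy. Let $N(S)$ be the number of walls on the ring. Write the distribution at time $t$ as $\nu(S)=c^{N(S)}\varphi(S)^2$ with $\varphi\ge0$, and put $\Phi=L^{-1}\sum_S\nu\ln\varphi^2$.

The entropy of $\nu$ is nonnegative, so $\Phi\le\lambda\rho$. Each set of walls arises from at most $2^{p-1}$ configurations, so Jensen's inequality gives $L(\rho-\Phi)\le\ln\sum_S(ec)^{N(S)}\le p+ecL$. Thus
$$\rho-Kc\le\Phi\le\lambda\rho. \tag{23}$$
For a pair $\gamma$ of configurations that differ by one flip, let $N(\gamma)$ be the larger of their wall numbers. Detailed balance, (2) and the inequality $(a^2-b^2)\ln(a^2/b^2)\ge4(a-b)^2$ yield
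$$-L\,\frac{d\Phi}{dt}\ge2\Gamma,\qquad\Gamma=\sum_\gamma c^{N(\gamma)}(\nabla_\gamma\varphi)^2. \tag{24}$$

Assume that $\rho\ge K_0c$, with $K_0$ a large constant, and now set $\ell=4(2p+1)/\rho\le1/(2c)$. Starting at the origin, group the walls of $S$ into disjoint runs of $2p+1$ consecutive walls. At least $N(S)/(2p+1)-1-L/\ell$ runs have length at most $\ell$. In each of these select three walls $x<y<y'$ of one colour $a$. Let $\tilde S$ arise from $S$ by removing the walls $y,y'$, with the spins outside the run unchanged. Then
$$\nu(S)\le2c^2\nu(\tilde S)+2c^{N(S)}\big(\varphi(S)-\varphi(\tilde S)\big)^2.$$
Sum this over configurations and their selected runs. A given $\tilde S$ occurs at most $L\ell$ times, so the first term contributes at most $2c^2L\ell$. For large $K_0$ it can be absorbed on the left, and
$$L\rho\le K\sum_{S,\,\rm runs}c^{N(S)}\big(\varphi(S)-\varphi(\tilde S)\big)^2. \tag{25}$$

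For $p\ge5$ we join $S$ to $\tilde S$ without ever moving a single wall over a long distance. Let $A_j$, for $j=1,2$, contain all colours except $a$ and $a+j$, and let $A_3=A_1\cap A_2$.

(a) Flip at $y$, which turns $\{y\}$ into $\{y+1\}\oplus A_1(y)$. Move this droplet to $y'$ and flip there. The three walls are now $x,y+1,y'+1$.

(b) Flip at $x$, which produces $\{x+2\}\oplus A_2(x)$. Move this droplet to $y$, where it absorbs $y+1$ and becomes $A_3(y)$. Move it on to $y'$, where it absorbs $y'+1$ and becomes $A_2(y')$. Return it to $x$ and flip, which restores $\{x\}$.

This takes at most $K\ell$ flips. Because $p\ge5$, each droplet has $|A_j|^*\le p-2$.

Call one of the three selected walls *lost* if it has been absorbed, or if its shifted position cancels a wall of the background. Consider a flip $\gamma$ at a site $v$, and suppose that $j$ walls are lost in its configuration with $N(\gamma)$ walls. Then
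$$N(\gamma)\le N(S)+p-2-j.$$
That configuration has at most $K$ walls in $[x,y'+p]$. A selected wall that is not lost therefore lies in $W_v$ or is among the $K$ nearest walls on either side of $v$. Each lost wall has at most $K\ell$ possible positions.

The configuration $S$ is determined by $\gamma$ and $(x,y,y')$, up to a bounded number of choices for the stage of the path. Consequently
$$\sum_{\text{paths through }\gamma}c^{N(S)}\le Kc^{N(\gamma)-p+2}\sum_{j=0}^3(c\ell)^j\le Kc^{N(\gamma)-p+2}. \tag{26}$$

For $p=3,4$ we instead move the droplet $\{a\}$ from $y$ to $y'$, where it cancels. Again $N(\gamma)\le N(S)+p-2$, and $y'$ has at most $K$ possible positions. The starting point $y$ has $K\ell$ possible positions, so (26) holds with one more factor $\ell$.

In both cases the Schwarz inequality along the paths turns (25) into $L\rho\le Kc^{2-p}\ell^{1/\alpha}\Gamma$. By (23) and (24), as long as $\Phi\ge K_0\lambda c$,
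$$-\frac{d\Phi}{dt}\ge\frac{c^{p-2}}{K}\Big(\frac{\Phi}{\lambda}\Big)^{1+1/\alpha}.$$
Since $\Phi$ never increases, integration and (23) give (6).

In summary, the three-spin chain, whose walls begin to move after a time $\exp(2J/T)$, has an equilibration time of order $\exp(6J/T)$. For $p\ge5$ wall diffusion gives neither the equilibration time nor the growth law, and for large $p$ it overestimates the activation energy by a factor $3/2$. The true exponent for $p\ge9$ comes from balancing the two terms in (9), which describe the transport of droplets and their emission by rare clusters. Emission of mobile defect pairs is familiar from the square plaquette model [1,2], and nearly ballistic kinetics has been inferred numerically for a chain with competing pair interactions [13].

For $p\ge9$ the balance is reached at the length $c^{-d/2}$, far beyond the correlation length. Small systems are therefore slower than large ones. On a ring with $L\le1/c$, the indicator of one ground state has variance at least $1/K$ and $D\le Lc^p$. The equilibration time of the ring is thus at least $c^{1-p}/K$, which greatly exceeds (4). A speed-up with system size has also been conjectured for the triangular plaquette model [3].

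The exact exponents for $p=6$ and $7$ remain open, as do the prefactors in (4) and a bound on domain growth in the direction opposite to (6).

**References**

[1] M. E. J. Newman and C. Moore, Phys. Rev. E **60**, 5068 (1999); R. L. Jack, L. Berthier and J. P. Garrahan, Phys. Rev. E **72**, 016103 (2005).

[2] P. Chleboun and A. Smith, *Mixing of the square plaquette model on a critical length scale*, arXiv:1807.00634.

[3] L. Bartholdi, I. Hartarsky and I. Mitrofanov, *Super-Arrhenius relaxation of the triangular plaquette model in any dimension*, arXiv:2606.16259.

[4] J. Kisker, H. Rieger and M. Schreckenberg, *Escape from metastability via aging: non-equilibrium dynamics in a one-dimensional Ising model*, arXiv:cond-mat/9408060.

[5] L. Turban, *One-dimensional Ising model with multispin interactions*, arXiv:1605.05199.

[6] R. Holley, Ann. Probab. **13**, 72 (1985); R. Holley and D. W. Stroock, Commun. Math. Phys. **123**, 85 (1989). These results serve only to interpret $\tau_{\rm eq}$ and are not used in the proofs.

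[7] R. J. Glauber, J. Math. Phys. **4**, 294 (1963).

[8] R. Cordery, S. Sarker and J. Tobochnik, Phys. Rev. B **24**, 5402 (1981).

[9] N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, Probab. Theory Relat. Fields **140**, 459 (2008).

[10] F. Martinelli and C. Toninelli, Ann. Probab. **47**, 324 (2019).

[11] I. Benjamini, R. Pemantle and Y. Peres, Ann. Probab. **26**, 1198 (1998).

[12] A. Sinclair, Combin. Probab. Comput. **1**, 351 (1992).

[13] M. D. Grynberg, Phys. Rev. E **91**, 032129 (2015).
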